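\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\let\setminus=\smallsetminus
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\strictup}{\mathring{\uparrow}}
\newcommand{\td}{tree-decom\-posi\-tion}

\title{Linked tree-decompositions into finite parts via ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Albrechtsen, Jacobs, Knappe and Pitz that a graph with a \td\ into finite parts also has one that is rooted, linked, tight and componental.

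Each bag is found by cutting off the free ultrafilters on the vertex set along their lexicographically least separators. These separators do not cross, and by compactness finitely many of them suffice. Beyond basic facts about \td s, the only graph-theoretic result we use is Menger's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

The proofs that the graphs of bounded tree-width are well-quasi-ordered by minors, due to Robertson and Seymour~\cite{RS} for finite graphs and to Thomas~\cite{Thomas89} for infinite ones, rely on \td s that record the connectivity between their bags. These are supplied by the following theorem.

\begin{theorem}[Thomas 1990 \cite{Thomas90}, K\v{r}\'i\v{z} and Thomas 1991 \cite{KT}]\label{thm:KT}
Let $k\in\N$. If a possibly infinite graph has a \td\ into parts of size at most~$k$, then it has a linked rooted \td\ into parts of size at most~$k$.
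\end{theorem}

We first fix the terminology. Let $(T,\cV)$ be a rooted \td\ of a graph~$G$, with bags~$V_t$. For an edge $e=st$ of $T$ with $s<t$, write $V_e:=V_s\cap V_t$ for its \emph{adhesion set}, and $G\strictup e$ for the subgraph of $G$ induced by $\big(\bigcup_{u\ge t}V_u\big)\setminus V_e$. Then $(T,\cV)$ is called
\begin{itemize}
\item \emph{linked} if, whenever $e_0,\dots,e_n$ are the successive edges of an ascending path in $T$, the graph $G$ contains $\min_i|V_{e_i}|$ disjoint $V_{e_0}$--$V_{e_n}$ paths;\footnote{If the ascending path runs from $s$ to $t$, then these paths contain equally many disjoint $V_s$--$V_t$ paths. So this definition implies the variant that is phrased in terms of nodes.}
\item \emph{tight} if each $G\strictup e$ has a component whose neighbourhood in $G$ is exactly $V_e$;
\item \emph{componental} if each $G\strictup e$ is connected.
\end{itemize}
A graph has \emph{finite tree-width} if it has a \td\ whose bags are all finite, with no common bound on their sizes required. The purpose of this paper is a short proof of the following counterpart of Theorem~\ref{thm:KT} for such graphs.

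\begin{mainresult}[Albrechtsen, Jacobs, Knappe and Pitz 2024 {\cite[Theorem~1]{AJKP}}]\label{thm:main}
If $G$ has finite tree-width, then $G$ has a linked, tight and componental rooted \td\ into finite parts.
\end{mainresult}

The difficulty lies in the combination of the three properties: normal spanning trees readily give decompositions that are componental and either linked or tight \cite[\S1.1]{AJKP}. A decomposition with all three displays the ends of~$G$ together with their dominating vertices and combined degrees \cite[\S3]{AJKP}, which answers a question of Halin~\cite{Halin}. That deduction needs only the statement of Theorem~\ref{thm:main}. The further refinements in \cite{AJKP}, such as the extra properties listed in its Theorem~1$'$, are not treated here.

\subsection{Ultrafilters and least separators}

The original proof \cite[\S\S4--7]{AJKP} has two stages. The first decomposes $G$ along its critical vertex sets, the finite sets $X$ for which infinitely many components of $G-X$ have neighbourhood~$X$. The second decomposes each resulting torso by a transfinite algorithm, which cuts off the ends one after another and whose analysis rests on several uncrossing lemmas. Paths and rays then have to be lifted from the torsos to~$G$. Albrechtsen, Pitz and Schaut~\cite{APS} combine a variant of this algorithm with envelopes to display prescribed sets of ends by linked decompositions of finite adhesion, and Pitz and Real~\cite{PR} prove an analogue for edge cuts. We know of no other proof of Theorem~\ref{thm:main}.

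We keep the outer frame of \cite[\S7]{AJKP}. The tree grows upwards from its root, small separators take priority, and in each step a specified vertex either enters the new bag or ends up behind a smaller separator. The bags, however, are constructed differently, by means of two ideas.

The first is to work with the free ultrafilters on $V(G)$ in place of ends and critical vertex sets. This merges the two stages, so no torsos occur, and the bags are finite by compactness. The connection between ultrafilters, ends and critical vertex sets is known from work of Diestel~\cite{DiestelTangles} and of Kurkofka and Pitz~\cite{KP1,KP2}, although we need none of their results.

The second is to break ties between separators of equal size lexicographically. Every ultrafilter then has a unique best separator, and no two of these cross. They can therefore be chosen all at once, without a transfinite algorithm. This adapts a familiar device for finite graphs: suitably chosen minimum cuts from a fixed source are nested, by an argument going back to Gomory and Hu~\cite{GH} (see \cite[\S2.5]{AKT}), and minimum cuts can be made unique by perturbing the weights.

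Two further steps have precedents. Replacing a vertex by the small separator behind which it lies, as in Section~\ref{subsec:proofbag}, is also done in~\cite{APS}. The finite cover constructed there resembles a partition theorem of Thomassen for edge cuts in locally finite graphs; see \cite[\S1.3]{PR}.

\subsection{How this paper is organised}

Section~\ref{sec:prelim} fixes notation and recalls the standard tools. In Section~\ref{sec:highlevel} we state Theorem~\ref{thm:bag}, which provides a single bag, and derive Theorem~\ref{thm:main} from it. Section~\ref{sec:bags} contains the proof of Theorem~\ref{thm:bag}.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of~\cite{Diestel}. Throughout, $G$ is a graph of arbitrary cardinality, and we fix a well-ordering of its vertex set~$V$.

\subsection{Tree-decompositions}

A \emph{\td} of $G$ consists of a tree $T$ and \emph{bags} $V_t\subseteq V$, one for each node $t$ of $T$, such that
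\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} every vertex and every edge of $G$ lies in some \emph{part} $G[V_t]$, and
\item\label{T2} the nodes whose bags contain a given vertex form a subtree of $T$.
\end{enumerate}
It follows that the nodes whose bags meet a given connected subgraph of $G$ also form a subtree. If $T$ is rooted, we order its nodes so that the root is least.

We use Menger's theorem in the following form \cite[Proposition~8.4.1]{Diestel}: if $m\in\N$ and $X,Z\subseteq V$, and no set of fewer than $m$ vertices meets all $X$--$Z$ paths, then there are $m$ disjoint $X$--$Z$ paths.

\subsection{Regions}

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in~$A$, and put $N[A]:=A\cup N(A)$. We call $d(A):=|N(A)|$ the \emph{order} of~$A$. The set $A$ is \emph{connected} if $G[A]$ is non-empty and connected, and the \emph{components} of $A$ are the vertex sets of the components of~$G[A]$. A \emph{region} is a connected set of finite order. Two sets \emph{touch} if they intersect or are joined by an edge. We often use that
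\begin{equation}\label{eq:inside}
\text{a connected set that touches $A$ and avoids $N(A)$ is contained in $A$.}
\end{equation}
The next lemma is the usual submodularity of the order, stated vertex by vertex.

\begin{lemma}\label{lem:submod}
Let $A,B\subseteq V$, and let $(A',B')$ be one of the pairs
\[
(A\cap B,\ A\cup B)\qquad\text{and}\qquad (A\setminus N[B],\ B\setminus N[A]).
\]
Then every vertex lies in at most as many of the sets $N(A'),N(B')$ as of the sets $N(A),N(B)$. In particular, $d(A')+d(B')\le d(A)+d(B)$.
\end{lemma}

\begin{proof}
For the first pair, $N(A')\subseteq N[A]\cap N[B]$ and $N(B')\subseteq (N[A]\cup N[B])\setminus(A\cup B)$. For the second, $N(A')\subseteq N[A]\setminus B$ and $N(B')\subseteq N[B]\setminus A$. As $N(A')$ avoids $A'$ and $N(B')$ avoids $B'$, we obtain in both cases that $N(A')\cup N(B')\subseteq N(A)\cup N(B)$ and $N(A')\cap N(B')\subseteq N(A)\cap N(B)$.
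\end{proof}

\subsection{Ultrafilters}

By an \emph{ultrafilter} we always mean a free ultrafilter on~$V$. This is a non-empty set $p$ of infinite subsets of~$V$, closed under supersets and finite intersections, such that whenever a union of finitely many sets is in~$p$, so is one of these sets. In particular, deleting finitely many vertices from a member of $p$ leaves a member of~$p$. By the ultrafilter lemma, every non-empty family of subsets of $V$ whose finite intersections are all infinite extends to an ultrafilter.

\begin{lemma}\label{lem:compact}
Let $U\subseteq V$, and let $\cA$ be a family of subsets of $V$ such that every ultrafilter containing $U$ contains a member of~$\cA$. Then some finite, possibly empty, subfamily of $\cA$ covers all but finitely many vertices of~$U$.
\end{lemma}

\begin{proof}
Otherwise $U$ and the sets $U\setminus A$ with $A\in\cA$ form a family whose finite intersections are infinite. An ultrafilter extending this family contains $U$ but no member of~$\cA$.
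\end{proof}

For a set $U$ of finite order and an ultrafilter $p$ containing $U$, let
\[
\kappa(U,p):=\min\{d(A)\colon A\subseteq U,\ A\in p\}.
\]
One may think of $\kappa(U,p)$ as the least number of vertices needed to separate $N(U)$ from~$p$.

\section{A high-level proof of the main result}\label{sec:highlevel}

\subsection{One bag at a time}

The nodes of our decomposition tree, apart from its root, will be regions. The bag at a region $C$ will be $N(C)\cup Y$, and the children of $C$ will be the components of $C\setminus Y$, where $Y$ comes from the following theorem. It holds in every graph.

\begin{mainresult}\label{thm:bag}
For every region $C$ and every $x\in C$ there is a finite set $Y\subseteq C$ such that each component $D$ of $C\setminus Y$ has the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} If $x\in D$, then $d(D)<d(C)$.
\item\label{B2} Every ultrafilter $q$ containing $D$ satisfies $\kappa(C,q)\ge\min\{d(C),\kappa(D,q)\}$.
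\item\label{B3} There are a set $A\subseteq C$ with $N(A)=N(D)$ and an ultrafilter $p$ containing $A$ such that $\kappa(C,p)\ge\min\{d(C),d(D)\}$.
\end{enumerate}
\end{mainresult}

Note that each such $D$ is a region, since $N(D)\subseteq N(C)\cup Y$, and that $D\ne C$ by~\ref{B1}. Property~\ref{B1} will ensure that every vertex reaches a bag. Property~\ref{B2} says that a separator smaller than $N(C)$ is not lost when we pass to~$D$. Property~\ref{B3} provides an ultrafilter against which the connectivity to $N(D)$ can be tested. We cannot always take $A=D$ here, because $D$ may be one of infinitely many finite components with the same neighbourhood.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:bag}]
Fix any rooted \td\ of $G$ into finite parts, and let $h(v)$ be the least height of a node whose bag contains the vertex~$v$. For a region $C$, let $M(C)$ be the set of vertices of $C$ that minimise~$h$. The nodes whose bags meet $C$ form a subtree, and $M(C)$ is contained in the bag at its unique lowest node. Hence $M(C)$ is finite. Let $x_C$ be the first vertex of $M(C)$ in our well-ordering, and let $Y_C$ be a set given by Theorem~\ref{thm:bag} for $C$ and~$x_C$.

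We define $(T,\cV)$ level by level. The root $r$ has the bag $V_r:=\emptyset$, and its children are the components of~$V$. Every node $C\ne r$ is a region; its bag is the finite set
\[
V_C:=N(C)\cup Y_C,
\]
and its children are the components of $C\setminus Y_C$. Distinct children of a node do not touch, so nodes that touch are comparable in~$T$. Moreover, for every node $D\neq r$ the set $N(D)$ is contained in the bag at the parent of~$D$.

\begin{claim}\label{cl:cover}
For every vertex $v$ there is exactly one node $C_v$ with $v\in Y_{C_v}$.
\end{claim}

The nodes containing $v$ form an ascending path or ray in $T$, which stops precisely when it reaches a node $C$ with $v\in Y_C$. Suppose they form a ray $C_0\supseteq C_1\supseteq\cdots$. The numbers $h(x_{C_i})$ are non-decreasing and at most $h(v)$, so they are eventually constant. From then on the finite sets $M(C_i)$ form a descending chain, so they too are eventually constant. Thus $x_{C_i}=x_{C_{i+1}}\in C_{i+1}$ for all large~$i$. By~\ref{B1} we get $d(C_{i+1})<d(C_i)$ for all large~$i$, which is impossible.

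\begin{claim}\label{cl:td}
$(T,\cV)$ is a \td\ of $G$. If $e$ joins a node $D$ to its parent, then $V_e=N(D)$ and $G\strictup e=G[D]$. In particular, $(T,\cV)$ is tight and componental.
\end{claim}

Every vertex $v$ lies in the bag at~$C_v$. If $uv$ is an edge, then $C_u$ and $C_v$ touch, so we may assume that $C_v\subseteq C_u$. Either $C_u=C_v$, or $u\notin C_v$ and hence $u\in N(C_v)$. In both cases the bag at $C_v$ contains $u$ and $v$, which proves~\ref{T1}. If $v\in V_D$ and $D\ne C_v$, then $v\in N(D)$, so $v$ also lies in the bag at the parent of~$D$. As $V_r=\emptyset$, walking down from $D$ therefore leads to $C_v$ through nodes whose bags all contain~$v$. This proves~\ref{T2}.

The bag at the parent of $D$ includes $N(D)$ and avoids $D$, so $V_e=N(D)$. The bags at $D$ and above are subsets of $N[D]$, and by Claim~\ref{cl:cover} their union is all of~$N[D]$. Hence $G\strictup e=G[D]$.

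\begin{claim}
$(T,\cV)$ is linked.
\end{claim}

Let $C_0\supseteq\dots\supseteq C_n$ be the upper ends of the edges of an ascending path in $T$, and let $m:=\min_i d(C_i)$. By Claim~\ref{cl:td}, we have to find $m$ disjoint $N(C_0)$--$N(C_n)$ paths. For $n=0$ trivial paths will do, so let $n\ge1$.

Apply~\ref{B3} to $C_{n-1}$ and its child~$C_n$. This yields a set $A\subseteq C_{n-1}$ with $N(A)=N(C_n)$ and an ultrafilter $p$ containing $A$ with $\kappa(C_{n-1},p)\ge m$. Since $p$ contains each of $C_0,\dots,C_{n-1}$, we can apply~\ref{B2} repeatedly, going down the path, to obtain $\kappa(C_0,p)\ge m$.

Now let $S$ be a finite set that meets all $N(C_0)$--$N(A)$ paths, and let $R$ be the union of the components of $V\setminus S$ that meet~$N(A)$. Each of these components avoids $N(C_0)$, and it touches $C_0$ because $A\subseteq C_0$. So $R\subseteq C_0$ by~\eqref{eq:inside}. Thus $A\cup R$ is a subset of $C_0$ that lies in~$p$. As $N(R)\subseteq S$ and $N(A)\subseteq R\cup S$, we have $N(A\cup R)\subseteq S$. Therefore $|S|\ge\kappa(C_0,p)\ge m$, and Menger's theorem provides the desired paths.
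\end{proof}

\section{Building the bags}\label{sec:bags}

It remains to prove Theorem~\ref{thm:bag}.

\subsection{Breaking ties}

For distinct finite sets $S,S'\subseteq V$, write $S\prec S'$ if $|S|<|S'|$, or if $|S|=|S'|$ and the greatest vertex of the symmetric difference $S\mathbin{\triangle}S'$ lies in~$S'$. On the sets of a fixed size this is the lexicographic order of their decreasing enumerations. Hence $\prec$ well-orders the finite subsets of~$V$.

\begin{lemma}\label{lem:ties}
In the setting of Lemma~\ref{lem:submod}, suppose that $A$ and $B$ have finite order, and that $N(A)\preceq N(A')$ and $N(B)\preceq N(B')$. Then $N(A')=N(A)$ and $N(B')=N(B)$.
\end{lemma}

\begin{proof}
We have $d(A)\le d(A')$ and $d(B)\le d(B')$. By Lemma~\ref{lem:submod} both are equalities, and every vertex lies in exactly as many of $N(A'),N(B')$ as of $N(A),N(B)$. Hence
\[
N(A')\setminus N(A)=N(B)\setminus N(B')\qquad\text{and}\qquad N(A)\setminus N(A')=N(B')\setminus N(B).
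\]
In particular, $N(A)\mathbin{\triangle}N(A')=N(B)\mathbin{\triangle}N(B')$. If this set were non-empty, then by assumption its greatest vertex would lie both in $N(A')\setminus N(A)$ and in $N(B')\setminus N(B)$. This contradicts the second displayed equation.
\end{proof}

\subsection{Optimal sets}

Let $U$ be a set of finite order and $p$ an ultrafilter containing~$U$. Among the subsets of $U$ that lie in $p$ and have finite order, call $A$ \emph{$p$-optimal in~$U$} if
\begin{itemize}
\item $N(A)$ is $\prec$-least possible, and
\item every component $K$ of $A$ satisfies $N(K)=N(A)$.
\end{itemize}
In particular, $d(A)=\kappa(U,p)$. A set is \emph{optimal in $U$} if it is $p$-optimal in $U$ for some~$p$.

There is always a $p$-optimal set in~$U$. Indeed, choose $A_0$ to satisfy the first condition, and group its components by their neighbourhoods. These are subsets of $N(A_0)$, so there are only finitely many groups, and the union $A$ of one of them lies in~$p$. Then $N(A)\subseteq N(A_0)$, with equality by the choice of~$A_0$. So $A$ satisfies both conditions.

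The key fact is that optimal sets do not cross.

\begin{lemma}\label{lem:nested}
Let $A$ and $B$ be optimal in $U$. If a component $K$ of $A$ touches a component $L$ of $B$, then $K\subseteq L$ or $L\subseteq K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:inside}, it suffices to show that $N(A)$ avoids $B$ or $N(B)$ avoids~$A$. Let $A$ be $p$-optimal and $B$ be $q$-optimal.

If $B\in p$, then $A\cap B\in p$ and $A\cup B\in q$. Both are subsets of $U$ of finite order, so by optimality Lemma~\ref{lem:ties} applies. It gives $N(B)=N(A\cup B)$, and this set avoids~$A$. The case $A\in q$ is symmetric.

If $B\notin p$ and $A\notin q$, then $A\setminus N[B]\in p$ and $B\setminus N[A]\in q$, because $N(A)$ and $N(B)$ are finite. Now Lemma~\ref{lem:ties} gives $N(A)=N(A\setminus N[B])$, and this set avoids~$B$.
\end{proof}

\begin{lemma}\label{lem:union}
Let $\cA$ be a family of sets that are optimal in $U$, and let $D$ be a component of~$\bigcup\cA$.
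\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{union:finite} If $\cA$ is finite, then $D$ is a component of a member of $\cA$.
\item\label{union:small} If all members of $\cA$ have order less than $k\in\N$, then so does $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\in D$, and let $\cK$ consist of those components of members of $\cA$ that contain~$v$. By Lemma~\ref{lem:nested}, $\cK$ is a chain, and its union is a connected subset of~$D$. If $\bigcup\cK\ne D$, then some $u\in D\setminus\bigcup\cK$ has a neighbour in some $K\in\cK$. Let $L$ be a component of a member of $\cA$ with $u\in L$. Then $L$ touches $K$ and $L\not\subseteq K$, so $K\subseteq L$ by Lemma~\ref{lem:nested}. Hence $L\in\cK$, contrary to the choice of~$u$.

Thus $D$ is the union of the chain~$\cK$. If $\cA$ is finite, then so is $\cK$, which gives~\ref{union:finite}. Every finite subset of $N(D)$ is contained in $N(K)$ for a single $K\in\cK$, which gives~\ref{union:small}.
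\end{proof}

\begin{lemma}\label{lem:outward}
Let $D$ be a component of a set that is optimal in $U$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{out:order} $d(D)\le d(B)$ whenever $D\subseteq B\subseteq U$, and
\item\label{out:kappa} $\kappa(D,q)\le\kappa(U,q)$ for every ultrafilter $q$ containing $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{out:order}: Let $D$ be a component of the $p$-optimal set~$A$. As $N(A)=N(D)\subseteq N[B]$, we have $N(A\cup B)\subseteq N(B)$. Since $A\cup B$ is a subset of $U$ that lies in~$p$, it follows that
\[
d(D)=\kappa(U,p)\le d(A\cup B)\le d(B).
\]

\ref{out:kappa}: Let $B\subseteq U$ be a member of $q$ of order $\kappa(U,q)$. By~\ref{out:order} we have $d(B\cup D)\ge d(D)$, so $d(B\cap D)\le d(B)$ by Lemma~\ref{lem:submod}. As $B\cap D\in q$, the assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bag}}\label{subsec:proofbag}

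We use optimal sets twice: first to delete a finite set from $C$ that takes care of $x$ without harming any small separator, and then to cover almost all of what remains.

\begin{proof}[Proof of Theorem~\ref{thm:bag}]
Put $k:=d(C)$, and let $W$ be the union of all sets of order less than $k$ that are optimal in~$C$. If $x\in W$, let $D_x$ be the component of $W$ containing~$x$; then $d(D_x)<k$ by Lemma~\ref{lem:union}\,\ref{union:small}. Define
\[
U:=\begin{cases}
C\setminus\{x\} & \text{if } x\notin W,\\
C\setminus N(D_x) & \text{if } x\in W.
\end{cases}
\]
In both cases $W\subseteq U$, and $C\setminus U$ is finite. So $U$ has finite order and lies in every ultrafilter $q$ that contains~$C$. For every such $q$ we have
\begin{equation}\label{eq:safe}
\kappa(C,q)\ge\min\{k,\kappa(U,q)\}.
\end{equation}
Indeed, if $\kappa(C,q)<k$, then a set that is $q$-optimal in $C$ is contained in $W\subseteq U$, and so witnesses that $\kappa(U,q)\le\kappa(C,q)$.

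Every ultrafilter containing $U$ contains a set that is optimal in~$U$. By Lemma~\ref{lem:compact}, some finite family $\cA$ of such sets covers all but finitely many vertices of~$U$. Hence
\[
Y:=C\setminus\bigcup\cA
\]
is finite. Let $D$ be a component of $C\setminus Y=\bigcup\cA$. By Lemma~\ref{lem:union}\,\ref{union:finite}, $D$ is a component of some $A\in\cA$. Let $p$ be an ultrafilter for which $A$ is $p$-optimal in~$U$. We check the three properties.

\ref{B1}: If $x\in D$, then $x\in U$, so $x\in W$ and $U=C\setminus N(D_x)$. By~\eqref{eq:inside} we have $D\subseteq D_x\subseteq U$. Lemma~\ref{lem:outward}\,\ref{out:order} now gives $d(D)\le d(D_x)<k$.

\ref{B2}: Combine~\eqref{eq:safe} with Lemma~\ref{lem:outward}\,\ref{out:kappa}.

\ref{B3}: We have $N(A)=N(D)$ and $\kappa(U,p)=d(A)=d(D)$. So $A$ and $p$ are as required, by~\eqref{eq:safe}.
\end{proof}

\end{document}
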